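# The equivariant Berezin quantization for all values of the Planck constant

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\Gamma$ be a non-elementary Fuchsian group, and let $\mathcal A_r$, $r=1/h$, be the von Neumann algebra of $\Gamma$-invariant symbols with Berezin's product [Be]. Rădulescu [Ra], extending a computation in [GHJ], proved that $\mathcal A_r$ is stably isomorphic to the group factor of $\Gamma$. He assumed that a certain cocycle is trivial; in general one gets the twisted group factor (see [Jo]). The proof takes place in a weighted Bergman space, so it requires $h<1$. The quantization itself exists for every $h>0$. It acts on the Hardy space when $h=1$ and on a weighted Dirichlet space when $h>1$.

We determine $\mathcal A_r$ for every $h>0$ and every $\Gamma$, finitely generated or not. Let $\delta$ be the critical exponent of $\Gamma$. The stable isomorphism holds exactly when $h\le 1/\delta$, except that it fails at $h=1$ if the Poincaré series diverges at $1$. Whenever it fails, the algebra is either $\mathbb C$ or the direct sum of $\mathbb C$ and the stabilized group factor.

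We prove the same sharp criterion, with the same one-dimensional summand, for all Zariski dense discrete groups of automorphisms of the complex ball. The delicate value is $h=1/\delta$. There the answer depends on cancellation in a complex kernel, and we show that the cancellation can occur only when the limit set is the boundary of a complex ball.

The closest earlier result outside the Bergman range is the theorem of Cowling and Steger [CS]. It says that an irreducible unitary representation of a noncompact simple Lie group with finite centre stays irreducible on a lattice, unless it is square integrable. This gives $\mathcal A_r=\mathbb C$ for lattices and rational $r\le1$, and we claim no novelty for that phenomenon. The idea that boundary measures of finite energy produce discrete components in restricted representations is due to Neretin and Olshanski (see [Ne]; compare [SZ] for Lie subgroups). Jones [Jo] related coupling constants to zero sets for lattices and $r>1$. The recent papers [Sh] and [OA] concern the isomorphism class of the group factor itself, and are not used here.

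## 0. Definitions and outline of the proofs

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, with automorphism group $G=PU(n,1)$. The case $n=1$ is the upper half plane. Put $\rho(z)=1-|z|^2$ and $d\nu_0=\rho^{-n-1}dV$. For $r>0$ let $H_r$ be the Hilbert space of holomorphic functions with reproducing kernel
$$K_w(z)=(1-\langle z,w\rangle)^{-r}=\sum_d\kappa_d\langle z,w\rangle^d,\qquad \kappa_d=(r)_d/d!\asymp (d+1)^{r-1}.$$
It is the Hardy space for $r=n$. For $r>n$ it is the Bergman space of the measure $d_r\rho^r d\nu_0$, where $d_r=\pi^{-n}(r-1)\cdots(r-n)$.

With $k_w=\rho(w)^{r/2}K_w$, the formula
$$U_gf=k_{g0}\cdot(f\circ g^{-1})$$
defines a projective unitary representation of $G$. It satisfies $U_g^*=U_{g^{-1}}$ and $U_gk_w\in\mathbb Tk_{gw}$. The Berezin symbol of an operator $A$ is $\langle AK_w,K_z\rangle/K_w(z)$, and Berezin's product is the composition of operators. So the algebra of $\Gamma$-invariant symbols of bounded operators is
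$$\mathcal A_r=\{U_\gamma:\gamma\in\Gamma\}'.$$

Throughout, $\Gamma\subset G$ is discrete and Zariski dense. For $n=1$ this just means non-elementary. Its limit set $\Lambda$ lies in no proper real algebraic subset of the sphere. The action on $\Lambda$ is minimal, and attracting fixed points of loxodromic elements are dense in $\Lambda$. We put
$$\mathcal P(s)=\sum_{\gamma\in\Gamma}\rho(\gamma0)^s,\qquad \delta=\inf\{s:\mathcal P(s)<\infty\}\in(0,n].$$

Let $\lambda_r$ be the left regular representation of $\Gamma$, twisted by the cocycle of $U$. Its commutant $\mathcal L_r(\Gamma)$ is a twisted group von Neumann algebra. It is a $II_1$ factor, because the nontrivial conjugacy classes of $\Gamma$ are infinite. A non-cocompact Fuchsian group is a free product of cyclic groups, so in that case $\mathcal L_r(\Gamma)\cong\mathcal L(\Gamma)$. We write $M_t$ for the amplification of a $II_1$ factor $M$, with $M_\infty=M\overline\otimes B(\ell^2)$ and $M_0=0$.

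**Theorem.** *For every $r>0$ there is $t\in[0,\infty]$ with the following properties.*

*(i) If $r<\delta$, or if $r=n$ and $\mathcal P(n)=\infty$, then $\mathcal A_r\cong\mathcal L_r(\Gamma)_t\oplus\mathbb C$.*

*(ii) In every other case, $t>0$ and $\mathcal A_r\cong\mathcal L_r(\Gamma)_t$.*

*(iii) For $r>n$ one has $t=d_r\,\nu_0(\mathbb B/\Gamma)$. For $r\le n$ one has $t=\infty$ if $\mathcal P(r)<\infty$, and $t=0$ if $\mathcal P(n)=\infty$.*

*(iv) Let $n=1$ and $r\le1$. Then $t=\infty$ if some nonzero function in $H_r$ vanishes on the orbit $\Gamma0$, and $t=0$ otherwise.*

For the upper half plane this is a complete description. For $n\ge2$ the isomorphisms in (i) and (ii) also cover every $r$, but we do not compute $t$ when $\mathcal P(r)=\infty$ and $\mathcal P(n)<\infty$.

**Corollary.** *Let $\Gamma$ be a finitely generated non-elementary Fuchsian group of infinite covolume. Then*
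$$\mathcal A_{1/h}\cong\begin{cases}\mathcal L(\Gamma)\overline\otimes B(\ell^2),&h\le1/\delta,\\ \big(\mathcal L(\Gamma)\overline\otimes B(\ell^2)\big)\oplus\mathbb C,&h>1/\delta.\end{cases}$$

In Section 1 we write $H_r=R\oplus S$, where $R$ is the part contained in a multiple of $\lambda_r$. In Section 2 we show that, for $r<\delta$, the space $R$ consists of the functions that vanish, in a suitable sense, on the conical limit set. In Section 3 we show that the elements of $\mathcal A_r$ are differential operators modulo $R$, that their order is zero, and hence that $S$ is irreducible. Section 4 treats $r=\delta<n$. In Section 5 we compute $t$, and extend the criterion for $S=0$ to groups that are not Zariski dense.

## 1. The square integrable part

In this section we isolate the part of $H_r$ that is a module over the group factor, and dispose of the easy cases.

We first recall some geometry of the ball [Ru]. If $g\in G$ and $b=g^{-1}0$, then
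$$1-\langle gz,gw\rangle=\frac{\rho(b)(1-\langle z,w\rangle)}{(1-\langle z,b\rangle)(1-\langle b,w\rangle)},\qquad gz-g0=\frac{g'(0)z}{1-\langle z,b\rangle}.\tag{1.1}$$
Also $g'(0)^*=(g^{-1})'(0)$ and $\|g'(0)\|\le\rho(b)^{1/2}$.

On the closed ball put $[z,w]=|1-\langle z,w\rangle|$. Its square root satisfies the triangle inequality, and both $\rho(z)$ and $|z-w|^2$ are at most $2[z,w]$. The invariant length of a vector $e$ at $z$ is given by
$$|e|_z^2=|e|^2/\rho(z)+|\langle e,z\rangle|^2/\rho(z)^2 .$$
The balls $B(z,c)$ of this metric are convex. If $z,z'$ are at bounded distance, then $\rho(z)\asymp\rho(z')$, $|e|_z\asymp|e|_{z'}$, and $[z,y]\asymp[z',y]$ uniformly in $y\in\overline{\mathbb B}$.

For $\gamma\in\Gamma$ we write $a=\gamma0$ and $b=\gamma^{-1}0$, so that $\rho(a)=\rho(b)$. Constants $C$ never depend on $\gamma$. Let $\mathcal O$ be the algebra of functions holomorphic near $\overline{\mathbb B}$. Each $\phi\in\mathcal O$ defines a bounded multiplier $M_\phi$ of $H_r$, and its Taylor series converges in multiplier norm.

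Let $R$ be the closed span of the ranges of all bounded intertwiners from $\lambda_r$ to $U|_\Gamma$. Let $P$ be the projection onto $S=R^\perp$. The space $R$ is invariant under $U(\Gamma)$ and $\mathcal A_r$, so $P$ is central in $\mathcal A_r$. By polar decomposition and exhaustion, $R$ embeds in a multiple of $\lambda_r$. If $t$ is its von Neumann dimension, then
$$\mathcal A_r\cong\mathcal L_r(\Gamma)_t\oplus P\mathcal A_r.\tag{1.2}$$

Define
$$\mathcal D=\Big\{f\in H_r:\ \sum_\gamma\rho(\gamma0)^r|f(\gamma z)|^2<\infty\ \text{ for all }z\in\mathbb B\Big\}.$$
The condition says that $\gamma\mapsto (U_\gamma^*f)(z)$ is square summable. The next lemma is a form of an argument of Godement [Go].

**Lemma 1.1.** *$\mathcal D$ is a dense subspace of $R$. Consequently $\mathcal OR\subset R$, and $R=H_r$ as soon as $1\in R$.*

*Proof.* If $V:\ell^2(\Gamma)\to H_r$ is a bounded intertwiner, the images of the basis vectors lie in $\mathcal D$. Such vectors span a dense subspace of $R$.

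Conversely, let $f\in\mathcal D$. The intertwiner $x\mapsto(\langle x,U_\gamma f\rangle)_\gamma$ into $\ell^2(\Gamma)$ is closed on its maximal domain, and this domain contains every $k_z$. Its polar part is a bounded intertwiner, so it vanishes on $S$. Hence $S$ lies in the kernel, and $f\perp S$. Finally, $\mathcal O\mathcal D\subset\mathcal D$ is clear. ∎

**Proposition 1.2.** *If $\mathcal P(r)<\infty$ then $S=0$. If $r\le n$ and $\mathcal P(n)=\infty$ then $R=0$.*

*Proof.* In the first case $1\in\mathcal D$.

For the second, let $\Lambda(c)$ be the set of $y\in\partial\mathbb B$ such that $[y,a]\le c\rho(a)$ for infinitely many $a\in\Gamma0$. The union of these sets is the conical limit set. It has full Lebesgue measure when $\mathcal P(n)=\infty$, by the Hopf–Tsuji–Sullivan theorem [Ro, Theorem 1.7].

Let $f\in\mathcal D$. Then $f$ is in the Hardy space and $\sum\rho(a)^n|f(a)|^2<\infty$. The set $\{y:[y,a]\le c\rho(a)\}$ has measure at most $C\rho(a)^n$. Therefore, for almost every $y$, the sum of $|f(a)|^2$ over the $a$ with $[y,a]\le c\rho(a)$ is finite. So the admissible limit of $f$ is zero almost everywhere on each $\Lambda(c)$, and $f=0$ [Ru, §5.6]. ∎

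## 2. Measures on the conical limit set

In this section we describe $R$ for $r<\delta$. We begin with a standard type of Besov estimate, valid for all $r$. For $m\ge n$ put
$$D_mf(z)=\sup\{|\partial_e^mf(z)|:\ |e|_z\le1\}.$$

**Lemma 2.1.** *For $f\in H_r$,*
$$\int(D_mf)^2\rho^r\,d\nu_0\le C\|f\|^2,\qquad D_mf(z)^2\le C\int_{B(z,1)}(D_mf)^2\,d\nu_0 .$$
*Hence, if each ball of radius one contains boundedly many of the points $z_j$, then for every $c$ the sequence $\rho(z_j)^{r/2}\sup_{B(z_j,c)}D_mf$ is square summable.*

*Proof.* The second inequality is the submean inequality for the holomorphic function $\partial_e^mf$.

In the first, we may replace $D_mf$ by the Hermitian norm of the tensor $d^mf$ in the invariant metric. The integral is then a $U(n)$-invariant Hermitian form. The spaces of homogeneous polynomials are irreducible and inequivalent under $U(n)$. By this and Fatou's lemma, it suffices to treat $f=z_1^d$ with $d\ge m$. The covector $dz_1$ has squared length $\rho(z)(1-|z_1|^2)$. Integrating out $z_2,\dots,z_n$, which is possible since $r+m>n$, we obtain at most
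$$Cd^{2m}\int_0^1x^{d-m}(1-x)^{r+2m-2}dx\le Cd^{1-r}\le C\|z_1^d\|^2.\qquad∎$$

For the rest of this section assume $r<\delta$. Let $\mathcal M$ be the set of complex measures $\mu$ that are carried by some $\Lambda(c)$ and satisfy, for some $s>r$,
$$|\mu|\{y:[x,y]\le u\}\le Cu^s\qquad(x\in\partial\mathbb B,\ u>0).$$
This class is stable under $\Gamma$ and under multiplication by bounded Borel functions. The conical limit set has Hausdorff dimension $2\delta$ for the metric $[\cdot,\cdot]^{1/2}$ ([BJ], [Pau]). So Frostman's lemma [Ho] shows that $\mathcal M$ contains a probability measure.

**Lemma 2.2.** *For $\mu\in\mathcal M$, integration against $\mu$ extends from $H_r\cap C(\overline{\mathbb B})$ to a bounded functional $L_\mu$ on $H_r$. Moreover*
$$\|L_{\psi\mu}\|\le C_\mu\sup\nolimits_{\operatorname{supp}\mu}|\psi|.$$
*One has $L_\mu f=0$ whenever $|f|\le f_1+f_2$ on $\Gamma0$, where $f_1$ tends to zero at infinity and $\sum\rho(a)^rf_2(a)^2<\infty$. In particular $L_\mu$ vanishes on $R$, and $S\ne0$.*

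*Proof.* Choose sets $E_j$ with $|\mu|(E_j^c)\le1/j$, and Borel maps $a_j:E_j\to\Gamma0$ with finite range, such that
$$\rho(a_j(y))\le1/j,\qquad [y,a_j(y)]\le c\rho(a_j(y)).$$
The triangle inequality gives $[x,y]\le C[a_j(x),a_j(y)]$. Hence the functional $f\mapsto\int_{E_j}f(a_j(y))\,d\mu(y)$ has squared norm at most
$$C\iint[x,y]^{-r}\,d|\mu|\,d|\mu|<\infty.$$
These functionals converge to $\int f\,d\mu$ for $f$ continuous on $\overline{\mathbb B}$, so they converge on all of $H_r$. The same maps $a_j$ give the bound for $\psi\mu$.

The mass $p_j(a)=|\mu|(a_j^{-1}(a))$ is at most $C\rho(a)^s$. Therefore $\sum_a p_j(a)^2\rho(a)^{-r}\le Cj^{r-s}$. By Cauchy–Schwarz, $\sum_a p_j(a)(f_1+f_2)(a)\to0$, so $L_\mu f=0$. This applies to all $f\in\mathcal D$. On the other hand $L_\mu1=1$ for a probability measure. ∎

The converse rests on the fact that no nonzero polynomial vanishes on $\Lambda$. The idea is that of Markov's inequality in trace theorems [JW].

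**Lemma 2.3.** *There are $\epsilon>0$ and $\mu_1,\dots,\mu_p\in\mathcal M$ with the following property. Let $I(\gamma)$ be the set of $i$ such that $[y,\gamma^{-1}0]\ge\epsilon$ for all $y\in\operatorname{supp}\mu_i$. For each $f\in H_r$ and $z\in\mathbb B$ there is $\eta\in\ell^2(\Gamma)$ with*
$$|(U_\gamma^*f)(z)|\le C_z\sum_{i\in I(\gamma)}|L_{\mu_i}(U_\gamma^*f)|+\eta_\gamma.$$

*Proof.* Let $T_af$ be the Taylor polynomial of $f$ at $a$, of degree less than $n$. By (1.1),
$$U_\gamma^*T_af=q_\gamma\cdot(1-\langle\cdot,b\rangle)^{1-n-r}$$
for a polynomial $q_\gamma$ of degree less than $n$.

Fix $b_0\in\overline{\mathbb B}$. For the measures $\mu\in\mathcal M$ with $b_0\notin\operatorname{supp}\mu$, consider the functionals
$$q\mapsto\int q(y)(1-\langle y,b_0\rangle)^{1-n-r}d\mu(y).$$
A polynomial killed by all of them vanishes on all these supports. Their union is dense in $\Lambda$ by minimality, so the polynomial is zero. Thus finitely many of the functionals define a norm on the polynomials of degree less than $n$. The same measures work uniformly for $b$ near $b_0$. By compactness of $\overline{\mathbb B}$ we find $\epsilon$ and $\mu_i$ with
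$$|(U_\gamma^*T_af)(z)|\le C_z\|q_\gamma\|\le C_z\sum_{i\in I(\gamma)}|L_{\mu_i}(U_\gamma^*T_af)|.$$

It remains to show that $f-T_af$ contributes square summable errors on both sides. On the left, Taylor's formula gives
$$|(U_\gamma^*(f-T_af))(z)|\le C_z\rho(a)^{r/2}\sup\nolimits_{B(a,C_z)}D_nf,$$
and Lemma 2.1 applies. On the right, put $\mu=\mu_i$. We prove that
$$\sum_{\gamma:\ i\in I(\gamma)}|L_\mu U_\gamma^*(f-T_af)|^2\le C\|f\|^2.\tag{2.1}$$
By continuity of each term we may assume that $f$ is a polynomial.

Let $i\in I(\gamma)$ and $\mu_\gamma=\gamma_*|\mu|$. Then $|k_b|\le C\rho(a)^{r/2}$ on $\operatorname{supp}\mu$. By (1.1), every $x\in\operatorname{supp}\mu_\gamma$ satisfies $[x,a]\le C\rho(a)$. Also $\mu_\gamma$ gives mass at most $C(v/\rho(a))^s$ to a set of $[\cdot,\cdot]$-diameter $v$.

For such an $x$ put $x_u=x+u(a-x)$, $0<u\le1$. Concavity of $\rho$ and the identity $[x,x_u]=u[x,a]$ give $\rho(x_u)\asymp u\rho(a)$. Both $|x-a|^2$ and $|\langle x-a,x_u\rangle|$ are at most $C\rho(a)$. So the vector $u(x-a)$ has bounded length at $x_u$, and Taylor's formula yields
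$$|f(x)-T_af(x)|\le C\int_0^1D_nf(x_u)\frac{du}u .$$
With $\beta=(s-r)/2$, Cauchy–Schwarz bounds the $\gamma$-term of (2.1) by
$$C\rho(a)^r\int\!\!\int_0^1D_nf(x_u)^2u^{-\beta}\frac{du}u\,d\mu_\gamma(x).$$

Now insert the submean inequality of Lemma 2.1. If $w\in B(x_u,1)$, then $\rho(w)\asymp u\rho(a)$, $[x,w]\le C\rho(w)$ and $[w,a]\le C\rho(a)$. For fixed $w$, the corresponding pairs $(x,u)$ have measure at most $C(\rho(w)/\rho(a))^s$. So the $\gamma$-term is at most
$$C\int_{[w,a]\le C\rho(a)}D_nf(w)^2\rho(w)^r\Big(\frac{\rho(w)}{\rho(a)}\Big)^{\beta}d\nu_0(w).$$
For fixed $w$, the points $a$ that occur satisfy $\rho(a)\ge\rho(w)/C$. Those with $\rho(a)$ in one dyadic interval are at bounded distance from each other, so there are boundedly many of them. Summing a geometric series and using Lemma 2.1 gives (2.1). ∎

**Corollary 2.4.** *For $r<\delta$,*
$$R=\mathcal D=\{f\in H_r:\ L_\mu f=0\text{ for all }\mu\in\mathcal M\}.$$

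*Proof.* We have $L_\mu U_\gamma^*=L_{\gamma_*(k_b\mu)}$, as one checks on polynomials. So the last space is contained in $\mathcal D$ by Lemma 2.3. It contains $R$ by Lemma 2.2. ∎

## 3. The one-dimensional summand

In this section we prove that $S$ is irreducible. Let $A$ be a bounded operator on $H_r$, and put
$$c_\alpha(z)=\frac1{\alpha!}\big(A[(\cdot-z)^\alpha]\big)(z).$$
The binomial formula shows that $c_\alpha\in H_r$. By Taylor's formula, $Af=\sum_\alpha c_\alpha\partial^\alpha f$ for every polynomial $f$, and this identity determines the $c_\alpha$.

**Lemma 3.1.** *If $A\in\mathcal A_r$ and $|\alpha|\ge n$, then $c_\alpha\in\mathcal D$.*

*Proof.* Fix $z=g_00$, an integer $m\ge n$ and a unit vector $v$. Put $\xi=U_{g_0}^*A^*U_{g_0}1$. For $\gamma\in\Gamma$ let $g=\gamma g_0$, $w=g^{-1}0$ and $q=\langle\cdot-g0,v\rangle^m$. Then $U_g^*A^*U_g1=\xi$. By (1.1),
$$U_g^*q=\rho(w)^{r/2}\frac{\langle\cdot,e\rangle^m}{(1-\langle\cdot,w\rangle)^{r+m}},\qquad e=(g^{-1})'(0)v,\quad |e|_w=1.$$
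Therefore
$$\rho(\gamma z)^{r/2}|(Aq)(\gamma z)|=|\langle U_g^*q,\xi\rangle|=\frac{\rho(w)^{r/2}|\partial_e^m\xi(w)|}{(r)_m}.$$
As $\gamma$ varies, $w$ runs through $g_0^{-1}\Gamma0$, so the right side is square summable by Lemma 2.1. Thus $\sum_{|\alpha|=m}c_\alpha\bar v^\alpha\in\mathcal D$ for every $v$, which proves the lemma. ∎

**Proposition 3.2.** *If $r<\delta$, or if $R=0$, then $P\mathcal A_r=\mathbb CP$.*

*Proof.* Let $A\in\mathcal A_r$. We first show that $c_\alpha\in R$ for all $\alpha\neq0$. For $n=1$ this is Lemma 3.1. In general, suppose it is false, and let $k\ge1$ be the largest $|\alpha|$ with $c_\alpha\notin R$. By Lemma 1.1,
$$Af\equiv\sum_{|\alpha|\le k}c_\alpha\partial^\alpha f\pmod R,\qquad f\in\mathcal O.\tag{3.1}$$

If $R=0$, then $A$ is a differential operator of order $k$ on all of $H_r$. Then $A^n\in\mathcal A_r$ has order exactly $nk$, contrary to Lemma 3.1.

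Now let $r<\delta$. For $\phi\in\mathcal O$ let $A_\phi$ be the $k$-fold commutator $[\cdots[A,M_\phi],\dots,M_\phi]$, and put
$$c(\phi)=k!\sum_{|\alpha|=k}c_\alpha(\nabla\phi)^\alpha.$$
By (3.1), $A_\phi f\equiv c(\phi)f$ modulo $R$ for $f\in\mathcal O$. Since $U_\gamma^*A_\phi=A_{\phi\circ\gamma}U_\gamma^*$, we get
$$U_\gamma^*c(\phi)\equiv k_b\,c(\phi\circ\gamma)\pmod R.$$
Take $\phi$ linear. For $i\in I(\gamma)$, formula (1.1) gives $|\nabla(\phi\circ\gamma)|\le C\rho(a)^{1/2}$ on $\operatorname{supp}\mu_i$. As $L_\mu(\psi c_\alpha)=L_{\psi\mu}(c_\alpha)$ for $\psi\in\mathcal O$, Lemma 2.2 gives
$$|L_{\mu_i}U_\gamma^*c(\phi)|\le C\rho(a)^{(r+k)/2}.$$
Lemma 2.3 with $z=0$ now shows that
$$|c(\phi)(a)|\le C\rho(a)^{k/2}+\rho(a)^{-r/2}\eta_\gamma,\qquad\eta\in\ell^2(\Gamma).$$
Since $k\ge1$, Lemma 2.2 and Corollary 2.4 give $c(\phi)\in R$. This holds for every linear $\phi$, contrary to the choice of $k$.

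So $Af\equiv c_0f$ modulo $R$ for $f\in\mathcal O$. Hence $P[A,M_j]=0$, where $M_j=M_{z_j}$. If $E\le P$ is a projection in $\mathcal A_r$, it follows that $M_j^*E=EM_j^*P$. Thus the ranges of $E$ and of $P-E$ are invariant under every $M_j^*$.

Two nonzero subspaces with this invariance cannot be orthogonal. To see this we use the familiar hereditary calculus for $1/K$. Write $(1-x)^r=\sum\beta_jx^j$, and put
$$X_j=\sum_{|\alpha|=j}\frac{j!}{\alpha!}M^\alpha M^{*\alpha}.$$
On homogeneous polynomials of degree $d$, the operator $X_j$ is the scalar $\kappa_{d-j}/\kappa_d$, or zero if $j>d$. We have $|\beta_j|\le C(j+1)^{-r-1}$. Splitting the sum at $j=d/2$ gives
$$\sup_d\sum_{j\le d}|\beta_j|\kappa_{d-j}/\kappa_d<\infty.$$
So $\sum\beta_jX_j$ converges strongly, and its sum is the projection onto the constants. For $f_1,f_2$ in the two subspaces we obtain
$$f_1(0)\overline{f_2(0)}=\sum\beta_j\langle X_jf_1,f_2\rangle=0.$$
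But $(M^{*\alpha}f)(0)=\langle f,z^\alpha\rangle$, so each nonzero invariant subspace contains a function that does not vanish at $0$. Therefore $E=0$ or $E=P$. ∎

## 4. The critical value of the Planck constant

In this section $r=\delta<n$, and we prove that $S=0$. Let $\omega$ be a Patterson measure ([Pa], [Ro]). It is a probability measure with support $\Lambda$ such that $\gamma_*\omega=|k_{\gamma0}|^2\omega$. In particular
$$\int\big(\rho(a)/[y,a]\big)^{2r}d\omega(y)=\rho(a)^r,\qquad a\in\Gamma0.\tag{4.1}$$

For an integer $l>r$ and a function $g$ in the ball algebra put
$$G_{l,g}(x)=\int\frac{(1-\langle y,x\rangle)^l}{(1-\langle x,y\rangle)^r}\,g(y)\,d\omega(y).$$
This function is of class $C^k$ on $\overline{\mathbb B}$ for $k<l-r$. Fix $N=3n+1$, and call $x$ *null* if $G_{N,g}(x)=0$ for all $g$. In that case $G_{l,g}(x)=0$ for all $l\ge N$ and all $g$.

**Lemma 4.1.** *No point of $\Lambda$ is null.*

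*Proof.* The null points of $\Lambda$ form a closed set, which is $\Gamma$-invariant. Indeed, replace $x,y$ by $\gamma x,\gamma y$ and use (1.1). The antiholomorphic factor $(1-\langle b,y\rangle)^r$ cancels against $\overline{k_b(y)}$, and the other factors depending on $y$ are absorbed into $g$. So if one point of $\Lambda$ is null, all are. Suppose that this is the case.

*Step 1: vanishing of derivatives.* Let $x$ be the attracting point of a loxodromic element $\gamma$. Use Heisenberg coordinates $(\zeta,v)\in\mathbb C^{n-1}\times\mathbb R$ on the sphere, with $x$ at the origin and the repelling point at infinity. Then $\gamma(\zeta,v)=(\theta V\zeta,\theta^2v)$, with $0<\theta<1$ and $V$ unitary. Give $\zeta$ weight one and $v$ weight two.

Let $l\ge N$ and $k<l-r$. Suppose that the Taylor polynomial of $G_{l,g}$ at $x$ has a nonzero term of weight at most $k$. Let $p$ be its part of lowest weight $d$. Along a sequence $j\to\infty$ with $V^j\to1$,
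$$p(y)=\lim\theta^{-dj}G_{l,g}(\gamma^jy)=0\qquad(y\in\Lambda\setminus\{\infty\}).$$
This contradicts Zariski density. So any given derivative of $G_{l,g}$ along the sphere vanishes at $x$, for all $g$, once $l$ is large enough.

*Step 2: circles in $\Lambda$.* Rotate so that $x=(1,0,\dots,0)$, and now send $x$ to infinity by the projective coordinates
$$\zeta=\frac{(y_2,\dots,y_n)}{1-y_1},\qquad w=\frac{1+y_1}{1-y_1}.$$
On the sphere, $w=|\zeta|^2+iv$. The measure $\tilde\omega=|1-y_1|^{-2r}\omega$ is a tempered measure in the variables $(\zeta,v)$.

The vector fields $\bar z_1\partial_j-\bar z_j\partial_1$, $j\ge2$, are tangent to the sphere and kill antiholomorphic functions. Apply them to $G_{l,g}$ and evaluate at $x$. For each multi-index $\alpha$ and all large $l$, Step 1 gives
$$\int\bar\zeta^\alpha(1-y_1)^{l+r}g\,d\tilde\omega=0.$$
Let $\chi\in C_c^\infty(0,\infty)$. The holomorphic function $\zeta^\beta\int\chi(\xi)e^{-\xi w}d\xi$ decays faster than every power of $|w|$. So it has the form $(1-y_1)^{l+r}g$ with $g$ in the ball algebra. It follows that $\tilde\omega$ annihilates
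$$\int H(\sqrt\xi\,\zeta,\xi)\,e^{-i\xi v}\,d\xi$$
whenever $H(\zeta,\xi)$ is a Hermite function of $\zeta$ times an element of $C_c^\infty(0,\infty)$. By Hermite expansion, the same holds for every Schwartz function $H$ whose support in $\xi$ is a compact subset of $(0,\infty)$.

Hence the Fourier transform of $\tilde\omega$ in $v$ vanishes for $\xi>0$. Since $\tilde\omega$ is real, it also vanishes for $\xi<0$. So for $0\le\phi\in C_c^\infty(\mathbb C^{n-1})$, the image of $\phi(\zeta)\tilde\omega$ on the $v$-axis has a polynomial density. This image is either zero or charges every interval. We conclude that
$$\Lambda\setminus\{x\}=E\times\mathbb R$$
for a closed set $E\subset\mathbb C^{n-1}$.

*Step 3: $\Lambda$ is the sphere.* The vertical lines, together with $x$, are the circles cut on the sphere by complex lines through $x$. Attracting points are dense in $\Lambda$. Therefore $\Lambda$ contains the circle cut by the complex line through any two of its points.

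Take $\zeta_1\ne\zeta_2$ in $E$, and $w_j=|\zeta_j|^2+iv_j$. Given a nonreal $u\in\mathbb C$, we can choose $v_2-v_1$ so that the point $(1-u)(\zeta_1,w_1)+u(\zeta_2,w_2)$ satisfies $\operatorname{Re}w=|\zeta|^2$. So the closed set $E$ contains the complex line through $\zeta_1$ and $\zeta_2$. Thus $E$ is an affine subspace, and Zariski density gives $\Lambda=\partial\mathbb B$.

*Step 4.* Now $G_{N,1}$ vanishes on the whole sphere. But by the Chu–Vandermonde identity, its mean over the sphere is
$$\sum_{j=0}^N\frac{(-N)_j(r)_j}{j!\,(n)_j}=\frac{(n-r)_N}{(n)_N}.$$
This is not zero, because $r<n$. ∎

Enumerate $\Gamma=\{\gamma_j\}$ so that the numbers $\rho_j=\rho(a_j)$, where $a_j=\gamma_j0$, are nonincreasing.

**Lemma 4.2.** *There are points $a_j'$ at bounded distance from $a_j$, and bounded scalars $\beta_j$, such that the functions*
$$\psi_j=\beta_j\,\rho(a_j')^{N+r/2}(1-\langle\cdot,a_j'\rangle)^{-N-r}$$
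*satisfy $\int\psi_j\,d\omega=\rho_j^{r/2}$. Moreover $\|\sum c_j\psi_j\|_{H_r}^2\le C\sum|c_j|^2$.*

*Proof.* The functions $g_w=(1-\langle\cdot,w\rangle)^{-N-r}$, $w\in\mathbb B$, span a dense subspace of the ball algebra. So by Lemma 4.1, for each $b\in\Lambda$ there is $w$ with $G_{N,g_w}(b)\ne0$. For $b\in\mathbb B$ we may take $w=b$.

The set $\Gamma0\cup\Lambda$ is compact. Hence there is a finite set $W$ such that $\max_{w\in W}|G_{N,g_w}|$ is bounded below on $\Gamma0$. Substituting $\gamma y$ for $y$ and using (1.1), we find
$$\rho(\gamma w)^N\Big|\int g_{\gamma w}\,d\omega\Big|=\rho(w)^N[w,b]^{r-N}\,|G_{N,g_w}(b)|.$$
This gives the first assertion, with $a_j'\in\gamma_jW$.

The map $f\mapsto\tilde f$, where $\tilde f(w)=\langle f,g_w\rangle_{H_r}$, multiplies the terms of degree $d$ by $(r+N)_d/(r)_d\asymp (d+1)^N$. So it is bounded from $H_r$ to the Bergman space $H_{r+2N}$. The submean inequality gives
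$$\sum_j|\langle f,\psi_j\rangle|^2\le C\sum_j\rho(a_j')^{r+2N}|\tilde f(a_j')|^2\le C\|f\|^2.$$
The second assertion follows by duality. ∎

**Proposition 4.3.** *If $r=\delta<n$ then $S=0$.*

*Proof.* We approximate $1$ by elements of $\mathcal D$, using a damped Kaczmarz iteration in $L^2(\omega)$. On $\overline{\mathbb B}$ we have
$$|\psi_j(y)|\le C\rho_j^{-r/2}(\rho_j/[y,a_j])^{N+r}.\tag{4.2}$$
By (4.1), the $\psi_j$ are bounded in $L^2(\omega)$. For small $\epsilon>0$ define inductively
$$f_j=1-\epsilon\sum_{i<j}c_i\psi_i,\qquad c_j=\int f_j\bar\psi_j\,d\omega.$$
Then $\|f_{j+1}\|_{L^2(\omega)}^2\le\|f_j\|_{L^2(\omega)}^2-\epsilon|c_j|^2$, so $\sum|c_j|^2\le1/\epsilon$. By Lemma 4.2, the limit $f=\lim f_j$ exists in $H_r$, and $\|f-1\|^2\le C\epsilon$. By Lemma 1.1 it suffices to prove that $f\in\mathcal D$.

Fix $z\in\mathbb B$ and put $z_j=\gamma_jz$. Since $\int\bar\psi_j\,d\omega=\rho_j^{r/2}$,
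$$\rho_j^{r/2}f(z_j)=c_j-\epsilon\sum_iE_{ji}c_i,\qquad
E_{ji}=\begin{cases}\int(\psi_i(z_j)-\psi_i)\bar\psi_j\,d\omega,&i<j,\\ \rho_j^{r/2}\psi_i(z_j),&i\ge j.\end{cases}$$
So we need the matrix $E$ to be bounded on $\ell^2$. Put $d_{ij}=[a_i,a_j]$. We claim that for $i\le j$,
$$|E_{ij}|+|E_{ji}|\le Ce_{ij},\qquad e_{ij}=(\rho_j/\rho_i)^{(r+1)/2}(\rho_i/d_{ij})^{N-r}.\tag{4.3}$$
For $E_{ij}$ this follows from (4.2), because $\rho_j\le\rho_i\le2d_{ij}$.

For $E_{ji}$ with $i<j$, let $y\in\partial\mathbb B$ and $\tau=[y,a_j]/\rho_j\ge1/2$. We have $[z_j,a_i']\asymp d_{ij}$ and
$$|\langle y-z_j,a_i'\rangle|\le|\langle y-z_j,z_j\rangle|+|y-z_j||a_i'-z_j|\le C\big(\tau\rho_j+(\tau\rho_jd_{ij})^{1/2}\big).$$
If $\tau\rho_j/d_{ij}$ is below a small constant, the mean value inequality gives
$$|\psi_i(z_j)-\psi_i(y)|\le C\rho_i^{-r/2}(\rho_i/d_{ij})^{N+r}(\tau\rho_j/d_{ij})^{1/2}.$$
Otherwise (4.2) gives
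$$|\psi_i(z_j)-\psi_i(y)|\le C\rho_i^{-r/2}\le C\rho_i^{-r/2}(\tau\rho_j/d_{ij})^{N-r}.$$
In both cases the difference is at most $C\rho_j^{-r/2}e_{ij}\tau^{N-r}$. By (4.1) and (4.2), $\int\tau^{N-r}|\psi_j|\,d\omega\le C\rho_j^{r/2}$. This proves (4.3).

We apply Schur's test to the symmetric extension of $(e_{ij})$, with weights $\rho_j^{r/2}$. Note that $\rho_i\rho_j/d_{ij}^2=\rho(\gamma_i^{-1}\gamma_j0)$ and that $N-r\ge2r+1$. For fixed $i$,
$$\sum_{j\ge i}e_{ij}(\rho_j/\rho_i)^{r/2}\le C\sum_j(\rho_i\rho_j/d_{ij}^2)^{r+1/2}=C\,\mathcal P(\delta+\tfrac12)<\infty.$$
For fixed $j$,
$$\sum_{i\le j}e_{ij}(\rho_i/\rho_j)^{r/2}=\sum_{i\le j}(\rho_j/\rho_i)^{1/2}(\rho_i/d_{ij})^{N-r}.$$
Among the $i\le j$ with $\rho_i$ in a given dyadic interval, let $i_0$ minimize $d_{ij}$. Then $d_{ii_0}\le4d_{ij}$, so
$$(\rho_i/d_{ij})^{N-r}\le C(\rho_i\rho_{i_0}/d_{ii_0}^2)^{r+1/2}.$$
These terms sum to at most $C\mathcal P(\delta+\frac12)$. The factor $(\rho_j/\rho_i)^{1/2}$ then makes the sum over the dyadic intervals geometric. Hence $E$ is bounded and $f\in\mathcal D$. ∎

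## 5. The coupling constant and the end of the proof

Parts (i) and (ii) of the Theorem follow from (1.2), Lemma 2.2, and Propositions 1.2, 3.2 and 4.3. In this section we prove the remaining statements.

*Proof of (iii).* For $r>n$ we repeat the computation of [GHJ], [Ra], [Jo]. Let $F$ be a fundamental domain. The space $L^2(d_r\rho^r\nu_0)$ is $\lambda_r\otimes L^2(F)$. So $t$ is the trace of the compression of the Bergman projection to $L^2(F)$:
$$t=d_r\int_FK_z(z)\rho(z)^r\,d\nu_0(z)=d_r\nu_0(F).$$

Let $r\le n$. The case $\mathcal P(n)=\infty$ is Proposition 1.2. Suppose that $\mathcal P(r)<\infty$, and assume that $t<\infty$. Realize the vectors of $H_r$ as finite columns over $L^2(\mathcal L_r(\Gamma))$. Then $\mathcal A_r$ has a trace with
$$\operatorname{Tr}1=t,\qquad\operatorname{Tr}(xx^*)=\|x\|^2,\qquad\operatorname{Tr}(xx^*yy^*)=\sum_\gamma|\langle x,U_\gamma y\rangle|^2.$$
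Let $\sigma_u$ be the uniform probability measure on the sphere $|z|=u<1$, and put $Q=\int k_zk_z^*\,d\sigma_u(z)$. Then
$$1=(\operatorname{Tr}Q)^2\le t\operatorname{Tr}(Q^2)=t\sum_\gamma\iint|\langle k_z,k_{\gamma w}\rangle|^2\,d\sigma_u(z)\,d\sigma_u(w).$$
Since $r\le n$,
$$\int|\langle k_z,k_w\rangle|^2d\sigma_u(z)=(1-u^2)^r\rho(w)^r\sum_d\kappa_d\frac{(r)_d}{(n)_d}(u|w|)^{2d}\le\rho(w)^r\Big(\frac{1-u^2}{1-u^2|w|^2}\Big)^r.$$
Apply this twice, using $\rho(\gamma w)^r=|\langle k_w,k_b\rangle|^2$. The $\gamma$-term is at most $\rho(b)^r$, and it tends to zero as $u\to1$. Dominated convergence gives $1\le0$, a contradiction. ∎

*Proof of (iv).* Suppose that $R\neq0$. By Proposition 1.2, $\mathcal P(1)<\infty$, so every orbit is a Blaschke sequence. Take $0\ne f\in\mathcal D$. Choose $z_1,\dots,z_p$ in distinct orbits, with trivial stabilizers and with $f(z_i)\ne0$. The map
$$Jx=(\langle x,U_\gamma k_{z_i}\rangle)_{\gamma,i}$$
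is a closed, densely defined intertwiner from $R$ to $\ell^2(\Gamma)^p$.

For a polynomial $\phi$, the vector $J(\phi f)$ is $Jf$ multiplied entrywise by $\phi(\gamma z_i)$. By Fejér means and dominated convergence, this product lies in the closure of the range of $J$ for every $\phi\in H^\infty$. Let $\phi$ be the Blaschke product whose zeros are all the points of the $p$ orbits except $z_i$. We find that the closure of the range contains the basis vector with index $(e,i)$.

So the range of $J$ is dense, and $t\ge p$ by polar decomposition. Thus $t=\infty$. As in [Jo], the cyclic subspace generated by $(1-P)k_0$ has dimension at most one. Its orthogonal complement in $R$ is therefore nonzero, and it consists of functions vanishing on $\Gamma0$.

If $R=0$, then $H_r$ is irreducible by Proposition 3.2. So $k_0$ is cyclic, and no nonzero function in $H_r$ vanishes on $\Gamma0$. ∎

*Proof of the Corollary.* Here $\delta<1$ and $\Lambda$ has measure zero ([Bea], [Pa]). By the Theorem, we only need to show that $R\ne0$ for $r<\delta$.

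The geodesics over the complementary arcs $I$ of $\Lambda$ are the lifts of the finitely many closed geodesics that bound the convex core. Assign to $I$ a point $a\in\Gamma0$ at bounded distance from the point of its geodesic nearest to $0$. This assignment is boundedly many to one, and $|I|\le C\rho(a)$. Hence $\sum|I|^s<\infty$ for $\delta<s<1$, and so $\sum|I|\log(1/|I|)<\infty$.

By Carleson's theorem [Ca], there is a nonzero holomorphic function $f$ with bounded derivative that vanishes on $\Lambda$. It belongs to $H_r$, and it lies in $R$ by Corollary 2.4. ∎

Finally, we remove Zariski density from the criterion for $S=0$. The exception that appears shows that this hypothesis is needed in part (ii) of the Theorem.

**Proposition 5.1.** *Let $\Gamma\subset PU(n,1)$ be any non-elementary discrete group. Then $U|_\Gamma$ embeds in a multiple of $\lambda_r$ if and only if $r\ge\delta$, with one exception. It does not embed when $r=m$ is an integer, $\Gamma$ preserves a complex subball of dimension $m$, and $\mathcal P(m)=\infty$.*

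*Proof.* Section 1 and Lemma 2.2 do not use Zariski density, and they settle the case $r\ne\delta$.

In the exceptional case, conjugate so that the subball is a coordinate ball $\mathbb B^m$. Functions in $H_m$ restrict to Hardy functions on $\mathbb B^m$. By the proof of Proposition 1.2, every element of $\mathcal D$ vanishes on $\mathbb B^m$. So $S\ne0$.

There remains the non-exceptional case with $r=\delta$ and $\mathcal P(r)=\infty$. Section 4 uses Zariski density only in Lemma 4.1. By [CG, §4.4], the identity component of the Zariski closure of $\Gamma$ preserves a totally geodesic real or complex hyperbolic subspace and is transitive on its boundary. So, after conjugation, either $\Lambda\subset\mathbb R^n$, or $\Lambda$ is Zariski dense in the boundary of an invariant coordinate ball $\mathbb B^m$.

In the first case $G_{N,1}>0$ on $\Lambda$. In the second case $r<m$, and the proof of Lemma 4.1 applies in $\mathbb B^m$. In both cases no point of $\Lambda$ is null, and Lemma 4.2 and Proposition 4.3 give $S=0$. ∎
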